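# Topology and the Maximum Latency of Selfish Routing

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which classes of undirected networks have bounded price of anarchy for the maximum-latency objective. Let $\lambda(G)$ be the largest number of vertices on a route in $G$ at which a traveller has a choice of how to continue. For polynomial latencies of fixed degree, the price of anarchy of every graph $G$ lies between $\lambda(G)$ and $2^{O(\lambda(G))}$, and both extremes occur. Hence it is bounded on a class of graphs if and only if the class excludes some fan and some necklace as minors.

We also determine the worst case on $n$ vertices. It is $2^{\Theta(n)}$ for undirected networks and $2^{\Theta(n^2)}$ for directed networks, already with affine latencies. Finally, for directed networks with arbitrary latencies and $k\ge2$ nonatomic commodities, the worst price of anarchy and the worst severity of Braess's paradox are both $2^{\Theta(n\min\{k,n\})}$. The best previous lower bound was $2^{\Omega(n)}$.

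## 1. Introduction

### Model

A network is a finite loopless graph, directed or undirected, with $n$ vertices and $m$ edges. Parallel edges are allowed, and all paths are simple. Each edge $e$ has a nonnegative, continuous, nondecreasing latency function $\ell_e$ of its load. On an undirected edge the load counts both directions. The latency of a path is the sum of its edge latencies.

We treat two standard models.

- **Atomic.** Each unit-weight player chooses a path between its own two terminals. Equilibria are pure Nash equilibria.
- **Nonatomic.** Each of finitely many commodities sends a divisible demand between its terminals. In an equilibrium, only shortest paths carry flow. Equilibria exist, and all of them induce the same edge latencies [2].

The *cost* of a routing is the largest latency of a path that it uses. The *price of anarchy* is the ratio of the worst equilibrium cost to the optimal cost [9], with $0/0=1$. The *price of stability* uses the best equilibrium instead.

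For $d\ge1$, let $\rho_d(G)$ be the supremum of the price of anarchy over all games on $G$ whose latencies are polynomials of degree at most $d$ with nonnegative coefficients. Terminals and demands are arbitrary. Statements about $\rho_d$ hold in both models unless we say otherwise.

### Previous results

For average latency, the price of anarchy is bounded in terms of $d$ alone [1, 11]. For maximum latency it is not.

- For atomic games with affine latencies, Christodoulou and Koutsoupias [4] proved that it is $\Theta(\sqrt k)$ with $k$ players, and $5/2$ in symmetric games. Correa, Schulz and Stier-Moses [5] showed that it is unbounded for nonatomic games with affine latencies, even with a single sink.
- Chen, Doerr, Hu, Ma, van Stee and Winzen [3] proved that it is exactly $2$ for atomic games with affine latencies on rings. They asked what happens in more complicated topologies, and whether the value on rings is $2^d$ for degree $d$.
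- Epstein, Feldman and Mansour [6] characterized topologies in which every atomic equilibrium is optimal. Hao and Michini [7] studied symmetric games on series-parallel networks.
- For nonatomic games on directed networks with arbitrary latencies, Lin, Roughgarden, Tardos and Walkover [10] proved that the worst case with one commodity is $n-1$. With $k$ commodities they proved the upper bound $2^{O(\min\{kn,\,m\log n\})}$. They also gave two-commodity instances whose price of anarchy and Braess ratio are $2^{\Omega(n)}$.

To our knowledge, no lower bound beyond $2^{\Omega(n)}$ was known for any number of commodities. Nor was there a characterization of the topologies with bounded price of anarchy.

### New results

Let $P$ be a path in an undirected graph, oriented from one end to the other. A *detour* from $v\in P$ is a path from $v$ to a later vertex of $P$ that has no edge and no internal vertex on $P$. Call $v$ a *fork* of $P$ if it has a detour. The *fork depth* $\lambda(G)$ is the largest number of forks on an oriented path of $G$. Forests have fork depth $0$, and rings have fork depth $1$.

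**Theorem 1.** For every $d\ge1$ there is a constant $C_d$ such that every undirected graph $G$ satisfies
$$\lambda(G)\le\rho_d(G)\le C_d^{\,\lambda(G)}.$$
There are families with $\lambda\to\infty$ and $\rho_d=O_d(\lambda)$, and families with $\lambda\to\infty$ and $\rho_d=2^{\Omega(\lambda)}$.

A connected graph has $\lambda\le m-n+1$ (see Section 3). So every fixed topology has a constant bound, as the ring does, however many nodes and players are placed along its links.

The *$r$-fan* is a path on $r$ vertices together with one vertex adjacent to all of them. The *$r$-necklace* is a path with $r$ edges in which every edge is doubled.

**Corollary 2.** For every class $\mathcal G$ of undirected graphs and every $d\ge1$, the following are equivalent.

1. $\rho_d$ is bounded on $\mathcal G$.
2. $\lambda$ is bounded on $\mathcal G$.
3. For some $r$, no graph in $\mathcal G$ has the $r$-fan or the $r$-necklace as a minor.

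**Theorem 3.** For fixed $d\ge1$, the supremum of $\rho_d$ over $n$-vertex networks is $2^{\Theta(n)}$ in the undirected case and $2^{\Theta(n^2)}$ in the directed case. The directed lower bound holds on acyclic networks in which every path has at most four edges.

The lower bounds in Theorems 1 and 3 use affine latencies and hold for *every* equilibrium of the games constructed. Thus Theorem 1, Corollary 2 and Theorem 3 also hold for the price of stability.

For a nonatomic game, let $L_i(G)$ be the equilibrium latency of commodity $i$. The *Braess ratio* is the maximum of $\min_i L_i(G)/L_i(G')$ over subnetworks $G'$ in which all commodities can be routed. It is large only when deleting edges helps everyone.

**Theorem 4.** Consider nonatomic games on directed $n$-vertex networks with arbitrary latencies and at most $k$ commodities, where $k\ge2$. The worst price of anarchy and the worst Braess ratio are both
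$$2^{\Theta(n\min\{k,n\})}.$$

Thus the bound $2^{O(kn)}$ of [10] is tight throughout the range $2\le k\le n$. In our construction, deleting a single edge gives the whole improvement.

Section 7 answers the second question of [3]. The atomic price of anarchy on rings exceeds $2^d$ for every $d\ge2$, and it equals $((1+o(1))\,d/\ln d)^d$.

## 2. Two tools

For a function $p$ on edges and a subgraph $X$, write $p(X)$ for the sum of $p$ over the edges of $X$. Distances are taken with respect to the lengths $p$ under discussion.

### Cascades

A *cascade* consists of edge lengths $p\ge0$, a set $E_0$ of *seed* edges, and a sequence of pairs of paths $(Q_1,N_1),\dots,(Q_r,N_r)$ such that:

- **(C1)** $N_j$ is a shortest path, and $Q_j$ has the same source and destination;
- **(C2)** every edge of $Q_j$ lies in $E_0\cup N_1\cup\dots\cup N_{j-1}$;
- **(C3)** $p(Q_j\cap E_0)\le1$.

Its *value* is $\max_j p(N_j)$.

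**Lemma 5.** Suppose a network has a cascade of value $V$, and let $\varepsilon>0$. In each model, the network carries a game with affine latencies whose optimal cost is at most $1+\varepsilon$ and whose equilibria all cost at least $V-\varepsilon$.

*Proof.* Take a large integer $M$. Create commodity $j$ between the ends of $N_j$, with demand $M^{r-j}$. Let $x$ be the loads when every commodity $j$ uses $N_j$, and let $o$ be the loads when it uses $Q_j$. Set
$$\ell_e(\xi)=\begin{cases}p_e\,\xi/x_e&\text{if }e\notin E_0\text{ and }x_e>0,\\ p_e&\text{otherwise.}\end{cases}$$
Then $\ell_e(x_e)=p_e$. By (C1), the paths $N_j$ form a nonatomic equilibrium of cost $V$.

Let $e\notin E_0$ have $o_e>0$, and let $i$ be the first index with $e\in N_i$. By (C2), $e\in Q_j$ implies $j>i$. Hence $o_e\le M^{r-i}/(M-1)\le x_e/(M-1)$. By (C3), the routing along the paths $Q_j$ costs at most $1+p(G)/(M-1)$, which is at most $1+\varepsilon$ for large $M$.

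For the atomic model, replace commodity $j$ by $WM^{r-j}$ players and use the latencies $\ell_e(\xi/W)$. One player changes a latency by $O(1/W)$. So as $W\to\infty$, every limit point of atomic equilibria, scaled by $1/W$, is a nonatomic equilibrium. The edge latencies of atomic equilibria therefore converge to $p$. For large $W$, they all cost at least $V-\varepsilon$. ∎

### Comparing an equilibrium with another routing

For upper bounds on $\rho_d$, it suffices by scaling to bound the cost of an equilibrium when some comparison routing has cost at most $1$. Let $x$ and $o$ be their respective loads. Delete the edges used by neither routing. This preserves the equilibrium and does not increase $\lambda$.

Represent the two routings by finitely many triples $(w_i,N_i,Q_i)$. Here $w_i>0$ units of traffic use $N_i$ in the equilibrium and $Q_i$ in the comparison routing. In the atomic model the triples are the players. In the nonatomic model, pair up the two path flows of each commodity arbitrarily. Define
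$$\begin{aligned}p_e&=\ell_e(x_e),&\gamma&=1&&\text{(nonatomic)},\\ p_e&=\ell_e(\max\{x_e,1\}),&\gamma&=2^d&&\text{(atomic)}.\end{aligned}$$
The equilibrium cost is $\max_i p(N_i)$. Given $K\ge1$, call an edge *hot* if $x_e>Ko_e$, and *cold* otherwise.

**Lemma 6.**

- **(P1)** A subpath of $N_i$ from $u$ to $v$ has length at most $\gamma\operatorname{dist}(u,v)$.
- **(P2)** The cold edges of each $Q_i$ have total length at most $K^d$. Every cold edge lies on some $Q_i$.
- **(P3)** If $\omega\ge0$ vanishes on cold edges and $\omega(N_i)\le K\omega(Q_i)$ for all $i$, then $\omega=0$.

*Proof.* We use $\ell_e(c\xi)\le c^d\ell_e(\xi)$ for $c\ge1$.

(P1) is clear in the nonatomic model. In the atomic model, replace the subpath by a shortest $u$–$v$ path, and extract a simple path from the resulting walk. A player deviating to it pays $p_e$ on each retained edge and $\ell_e(x_e+1)\le\gamma p_e$ on each new edge. The deviation is not profitable, which gives (P1).

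A cold edge has $o_e>0$, because unused edges were deleted. It satisfies $p_e\le\ell_e(Ko_e)\le K^d\ell_e(o_e)$. This gives (P2).

For (P3), multiply the inequalities by $w_i$ and add them to get $\sum_e\omega_e(x_e-Ko_e)\le0$. Any term with $\omega_e>0$ would be positive. ∎

## 3. Undirected networks: lower bounds

**Proposition 7.** Every undirected graph satisfies $\rho_1(G)\ge\lambda(G)$.

*Proof.* We may assume $G$ is connected and $\lambda=\lambda(G)\ge1$. Let $P$ be a path ending at $t$ whose forks, in order, are $u_\lambda,\dots,u_1$. Put $u_0=t$.

For $v\in P$, let $\phi(v)$ be the number of forks at or after $v$. On each component of $G-V(P)$, let $\phi$ be constant and equal to the least value of $\phi$ at a neighbour of that component. Give each edge $uv$ the length $|\phi(u)-\phi(v)|$. The seeds are the edges of $P$ and all edges of length zero.

Call a walk *descending* if $\phi$ never increases along it and it uses no positive-length edge of $P$. We claim that every $v\in P$ has a descending walk to $t$. We use induction on $j=\phi(v)$.

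First follow $P$ from $v$ to $u_j$, which uses only edges of length zero. If $j=0$, we are done. Otherwise take the first edge of a detour from $u_j$. It leads either to a vertex of $P$ with $\phi<j$, or into a component of $G-V(P)$ with $\phi<j$. In the second case, edges of length zero lead on to a vertex of $P$ with the same value of $\phi$. Induction proves the claim.

Let $N_j$ be a descending path from $u_j$ to $t$, with $N_0$ trivial. It has length $j$ and is a shortest path. For $j\ge1$, let $Q_j$ be a $u_j$–$t$ path contained in the walk formed by $P[u_j,u_{j-1}]$ and $N_{j-1}$. Its seed edges have total length at most $1$. So the pairs $(Q_j,N_j)$ for $1\le j\le\lambda$ form a cascade of value $\lambda$. Apply Lemma 5. ∎

The claim also shows that deleting the $\lambda$ positive-length edges of $P$ leaves $G$ connected. Hence $\lambda\le m-n+1$.

**Proposition 8.** Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. For every $r\ge3$ there is an undirected graph with $4r+4$ vertices and $\rho_1\ge F_r/2$.

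Fibonacci growth also drives the directed example of [10], which uses nonlinear latencies.

*Proof.* The vertices are $(a,b)_j$ for $a,b\in\{0,1\}$ and $0\le j\le r$. For $j\ge1$, join $(a,b)_j$ to $(0,a)_{j-1}$ and to $(1,a)_{j-1}$. These edges have *level* $j$ and length $F_j/4$. The seeds are the edges of levels $1$ and $2$.

For $j=3,\dots,r$ in order, and for each $(a,b)$, take the pair
$$\begin{aligned}Q&=(0,a)_{j-1},\ (0,0)_{j-2},\ (0,0)_{j-3},\ (0,1)_{j-2},\ (1,a)_{j-1},\\ N&=(0,a)_{j-1},\ (a,b)_j,\ (1,a)_{j-1}.\end{aligned}$$
Conditions (C2) and (C3) are immediate.

For (C1), consider any path between the ends of $N$. If it visits layer $j$, it contains two edges of level $j$. Otherwise it has at least four edges, because the graph is bipartite and the two ends have no common neighbour in layer $j-2$. Its first and last edges then have level $j-1$, and the edges next to these have level at least $j-2$. In both cases its length is at least $F_j/2=p(N)$. Apply Lemma 5. ∎

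## 4. Undirected networks: the upper bound

Use the setting of Lemma 6, and put $\kappa=8\gamma$. We first grow a set of links whose lengths are controlled by the topology. We then show that no link outside this set contains a hot edge of positive length.

### Closing under short ears

Let $S$ be a set of edges of a multigraph $H$, and let $A$ be a component of $(V(H),S)$. An *ear* of $A$ is a path $Z$ with distinct ends $u,v\in A$, no other vertex in $A$, and at least one edge outside $S$. The ear is *short* if $p(Z)\le2\gamma\operatorname{dist}_H(u,v)$.

**Lemma 9.** Let $H$ have edge lengths $p\ge0$, suppose its paths have at most $L$ edges, and let $T>0$. There is an edge set $S$ such that:

1. $S$ contains every edge of length at most $T$;
2. every edge in $S$ has length at most $T\kappa^{L+1}$;
3. no component of $(V(H),S)$ has a short ear.

*Proof.* Start with the edges of length at most $T$. While some component has a short ear, add the edges of that ear to $S$. The process terminates, and only property 2 needs proof.

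We maintain a forest in $S$ with the same components as $(V(H),S)$. Let $\operatorname{ecc}(v)\le L$ be the largest number of edges on a forest path starting at $v$. The *rank* of a forest edge $ab$ is $\max\{\operatorname{ecc}(a),\operatorname{ecc}(b)\}$. We keep the invariant
$$\text{every forest edge of rank }j\text{ has length at most }T\kappa^j.\tag{1}$$
Initially any spanning forest satisfies (1). We only add edges to the forest, so ranks never decrease.

Let $Z$ be a short ear of $A$ with ends $u,v$, named so that $h=\operatorname{ecc}(u)\ge\operatorname{ecc}(v)$. In a tree, $\operatorname{ecc}$ equals a constant plus the hop distance to the centre, which is a vertex or the midpoint of an edge. So on the forest path from $u$ to $v$, all ranks are at most $h$, and each rank occurs at most twice. By (1),
$$p(Z)\le2\gamma\cdot2T\sum_{j=0}^h\kappa^j\le8\gamma T\kappa^h=T\kappa^{h+1}.\tag{2}$$
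This gives property 2 for the edges of $Z$.

To update the forest, traverse $Z$ starting from $u$, and add each edge that joins two different trees. The last edge of $Z$ is not added, since its ends are already connected. So the only forest edge that can leave $A$ is the first edge of $Z$, at $u$.

Each new forest edge has an end $a\notin A$. The forest path from $a$ to $u$ can be continued for $h$ edges inside $A$. Hence every new forest edge has rank at least $h+1$, and (2) restores the invariant. ∎

### One block

All paths between two given vertices use edges of the same blocks. They enter and leave each such block at the same vertices.

**Lemma 10.** Let $B$ be a block that is not a bridge. Put $\lambda=\lambda(B)$ and $K=\kappa(2\lambda+1)$. Then for every $i$,
$$p(N_i\cap B)\le\Gamma(\lambda):=2K^{d+1}\kappa^{2\lambda}.$$

*Proof.* Ignore the triples that use no edge of $B$. For the others, write $N_i$ and $Q_i$ for their restrictions to $B$. These are paths with common ends.

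**Step 1: threads.** Call the vertices of degree at least three in $B$ *branch vertices*. If $B$ is a cycle, designate any two vertices instead. The branch vertices cut $B$ into paths, which we call *threads*. Let $H$ be the multigraph on the branch vertices whose edges are the threads, with their lengths. Let $L$ be the largest number of edges on a path of $H$.

A path of $H$ with $L$ edges gives a path $P$ in $B$ containing $L+1$ branch vertices. Each such vertex $v$ has an incident edge outside $P$. Since $B-v$ is connected, this edge extends to a path that first returns to $P$ at another vertex. So $v$ is a fork for one of the two orientations of $P$. Hence $L+1\le2\lambda$. Every path in $B$ therefore uses edges of at most
$$L+2\le2\lambda+1=K/\kappa\tag{3}$$
threads.

Apply Lemma 9 to $H$ with $T=\kappa K^d$. Call the threads outside $S$ *long*. Each has length greater than $T$. Call a triple $i$ *local* if
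$$p(Q_i\cap f)<\frac{p(f)}{4\gamma}\quad\text{for every long thread }f.$$

**Step 2: if $i$ is local, every edge of $N_i$ on a long thread also lies on $Q_i$.**

Suppose to the contrary that $e\in N_i\setminus Q_i$ lies on a long thread.

First suppose that $Q_i$ lies entirely in the interior of a long thread $f$. Since $N_i\ne Q_i$, the path $N_i$ contains all edges of $f$ outside $Q_i$. Then $p(N_i)>\frac34p(f)>\gamma p(Q_i)$, contradicting (P1).

Otherwise, note that $Q_i$ contains no whole long thread. So there is a component $A$ of $(V(H),S)$, viewed as a subgraph of $B$, that contains $Q_i$ except for at most two *stubs*. A stub is an end segment of $Q_i$ that runs from a branch vertex of $A$ to a *tip* in the interior of a long thread.

Let $W$ be the union of $A$ and the stubs. Then $e\notin W$, and both ends of $N_i$ lie in $W$. Let $N'$ be the subpath of $N_i$ that contains $e$, has both ends in $W$, and has no internal vertex in $W$. Each end of $N'$ is a branch vertex of $A$ or a tip, because all other vertices of $W$ have all their edges in $W$.

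Extend $N'$ along the stub at each end that is a tip. This gives a path or cycle $Z$ whose ends $u,v$ are branch vertices of $A$ and whose other vertices lie outside $A$. So $Z$ is a union of whole threads. These include the thread of $e$ and the threads of the added stubs.

Let $\sigma$ be the total length of the added stubs. Locality gives $\sigma\le p(Z)/(4\gamma)$. By (P1),
$$p(Z)-\sigma=p(N')\le\gamma\bigl(\sigma+\operatorname{dist}_H(u,v)\bigr).$$
Since $(1+\gamma)\sigma\le p(Z)/2$, we obtain $p(Z)\le2\gamma\operatorname{dist}_H(u,v)$. As $p(Z)>T>0$, we have $u\ne v$. Thus $Z$ is a short ear of $A$, contradicting Lemma 9.

**Step 3: counting.** Define hot and cold with the above $K$. Set $\omega_e=p_e/p(f)$ if $e$ is a hot edge of a long thread $f$, and $\omega_e=0$ on all other edges of the network.

If $i$ is local, Step 2 gives $\omega(N_i)\le\omega(Q_i)$. If $i$ is not local, choose a long thread $f$ that witnesses this. By (P2),
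$$\omega(Q_i)\ge\frac1{4\gamma}-\frac{K^d}{p(f)}>\frac2\kappa-\frac1\kappa=\frac1\kappa.\tag{4}$$
By (3), $\omega(N_i)\le K/\kappa$. In both cases $\omega(N_i)\le K\omega(Q_i)$, so (P3) gives $\omega=0$.

By (4), every triple is therefore local. By Step 2, the edges of $N_i$ on long threads lie on $Q_i$. Those of positive length are cold, since $\omega=0$. By (P2), they contribute at most $K^d$ to $p(N_i)$. By (3) and Lemma 9, the threads in $S$ contribute at most
$$(K/\kappa)\,T\kappa^{L+1}\le K^{d+1}\kappa^{2\lambda}.$$
Adding the two contributions proves the lemma. ∎

### Proof of Theorem 1

Every routing puts the same load on a bridge, and $N_i$ and $Q_i$ contain the same bridges. So bridges contribute at most $1$ to $p(N_i)$.

If $N_i$ uses edges of a block that is not a bridge, then the vertex where it enters the block is a fork. Indeed, its first edge in the block lies on a cycle, and following that cycle in the other direction gives a detour. So $N_i$ uses at most $\lambda=\lambda(G)$ such blocks. By Lemma 10,
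$$\rho_d(G)\le1+\lambda\,\Gamma(\lambda)=1+2\lambda(2\lambda+1)^{d+1}\kappa^{2\lambda+d+1}.$$
This is at most $C_d^\lambda$ for a suitable $C_d$. The lower bound is Proposition 7.

The $r$-necklace has $\lambda=r$, and each of its blocks has fork depth $1$. So it has $\rho_d\le r\,\Gamma(1)=O_d(\lambda)$. The graphs of Proposition 8 have $\rho_d=2^{\Omega(n)}$ and $\lambda<n$. Their fork depth tends to infinity by the upper bound. ∎

Since $\lambda<n$ always, this also proves the undirected part of Theorem 3.

### Proof of Corollary 2

Theorem 1 gives the equivalence of statements 1 and 2.

*1 implies 3.* A game on a minor of $G$ can be simulated on $G$. Give contracted edges latency zero and deleted edges a sufficiently large constant latency. Routings lift with the same cost, and equilibria lift to equilibria. So $\rho_d$ does not increase under taking minors. The $r$-fan and the $r$-necklace have fork depth at least $r-1$, so Proposition 7 applies.

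*3 implies 2.* Suppose a path $P$ has at least $r^2$ forks. For each fork $u$, choose a detour whose end $u^+$ is as late as possible. The subpaths $P[u,u^+]$ are intervals of $P$. So either $r$ of them share an edge, or $r$ of them are pairwise edge-disjoint.

In the first case, contract the part of $P$ after the common edge, together with the interiors of the $r$ detours, to one vertex. This yields an $r$-fan minor.

In the second case, the $r$ detours have disjoint interiors. Otherwise the earlier of two forks would have a detour with a later end than the one chosen. These detours and $P$ yield an $r$-necklace minor. ∎

## 5. Directed networks with polynomial latencies

### Upper bound

Use Lemma 6 with $K=n$. There are at most $n^2$ pairwise distances. So for some $\theta=n^d(1+\gamma)^j$ with $0\le j\le n^2$, no distance lies in $(\theta,(1+\gamma)\theta]$. Let $\omega$ be the indicator of the edges of length greater than $\gamma\theta$. These edges are hot by (P2).

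Suppose $\omega(Q_i)=0$. By induction along $Q_i$, all its vertices are within distance $\theta$ of its source. So (P1) gives $p(N_i)\le\gamma\theta$, and hence $\omega(N_i)=0$. If instead $\omega(Q_i)\ge1$, then $\omega(N_i)\le n\le n\,\omega(Q_i)$.

By (P3), $\omega=0$. Thus every $i$ has $p(N_i)\le\gamma\theta=2^{O_d(n^2)}$.

### Lower bound

We build a chain of $\Theta(n^2)$ stages, each of which multiplies the latency by $3/2$. To fit the chain on $n$ vertices, we wind its left, middle and right parts around cycles whose lengths form an arithmetic progression. Any unintended path through an early, short edge must then also use a late, long edge. This use of progressions is reminiscent of the Ruzsa–Szemerédi construction [13].

Let $g=3/2$, let $q\ge20$ be even, and let $R$ be an integer with $1\le R\le q^2/10$. The network $D(q,R)$ has the following $7q$ vertices:

- $s_\tau,s'_\tau,a_\tau$, with subscripts modulo $q+2$;
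- $b_\tau$, with subscripts modulo $q$;
- $c_\tau,t_\tau,t'_\tau$, with subscripts modulo $q-2$.

It has one copy of each of these edges of length zero:
$$s_\tau\to a_\tau,\quad s_\tau\to a_{\tau+1},\quad s'_\tau\to a_\tau,\quad c_\tau\to t_\tau,\quad c_\tau\to t'_\tau,\quad c_{\tau+1}\to t'_\tau.$$
Its remaining edges each carry an integer *index* $j$.

| Edges | Indices | Length |
|---|---|---|
| main edges $a_j\to b_j$ and $b_j\to c_j$ | $0\le j\le R$ | $g^j/2$ |
| cross edges $s'_{j-1}\to b_j$ and $b_j\to t_{j-1}$ | $1\le j\le R$ | $g^j/6$ |

The network is acyclic, and its paths have at most four edges. It has no parallel edges, because $\operatorname{lcm}(q,q\pm2)>R$.

For $0\le\tau<R$, define
$$\begin{aligned}Q_\tau&=s_\tau\,a_\tau\,b_\tau\,c_\tau\,t_\tau,&N_\tau&=s_\tau\,a_{\tau+1}\,b_{\tau+1}\,t_\tau,\\ Q'_\tau&=s'_\tau\,a_\tau\,b_\tau\,c_\tau\,t'_\tau,&N'_\tau&=s'_\tau\,b_{\tau+1}\,c_{\tau+1}\,t'_\tau.\end{aligned}$$
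All four paths have length $g^\tau$, since $g\,(\frac12+\frac16)=1$.

**Lemma 11.** Let $0\le\sigma\le\tau<R$, where $\tau-\sigma$ is even and at most $q/2$. If $\sigma=\tau$, then $\operatorname{dist}(s_\sigma,t_\tau)=g^\tau$. If $\sigma<\tau$, then $\operatorname{dist}(s_\sigma,t_\tau)\ge2g^\tau$. The same holds for $s'_\sigma$ and $t'_\tau$.

*Proof.* In either case, a path between the two vertices passes through exactly one $b$-vertex. Say it enters by an edge of index $\alpha$ and leaves by an edge of index $\beta$. Then $\alpha\equiv\beta\pmod q$, and
$$\alpha=\sigma+\epsilon+u(q+2),\qquad\beta=\tau+\epsilon'+v(q-2)$$
for some $\epsilon,\epsilon'\in\{0,1\}$ and integers $u,v$. Parity forces $\epsilon=\epsilon'$. Hence
$$2(u+v)\equiv\tau-\sigma\pmod q.$$
The numbers $\alpha,\beta,\sigma+\epsilon,\tau+\epsilon$ all lie in $[0,R]$. So $|u|,|v|\le R/(q-2)\le q/9$. The two sides of the congruence thus differ by at most $4q/9+q/2<q$. Therefore
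$$2(u+v)=\tau-\sigma\ge0.$$

If $u=v=0$, then $\sigma=\tau$, and the path is one of the four above.

Otherwise $u\ge1$ or $v\ge1$. Then $\max\{\alpha,\beta\}\ge\tau+q/2+2\ge\tau+12$. So the path has length at least $g^{\tau+12}/6>2g^\tau$. ∎

Take as seeds the edges of length zero and the two main edges of index $0$. Their total length is $1$. List the pairs $(Q_\tau,N_\tau)$ and $(Q'_\tau,N'_\tau)$ in increasing order of $\tau$.

Lemma 11 gives (C1). The two main edges of index $\tau\ge1$ lie on $N_{\tau-1}$ and $N'_{\tau-1}$, which gives (C2). So we have a cascade of value $g^{R-1}$.

Choose $q=2\lfloor n/14\rfloor$ and $R=\lfloor q^2/10\rfloor$, and add isolated vertices to reach $n$. Lemma 5 gives
$$\rho_1\ge(3/2)^{\,n^2/490-O(n)}.$$
This completes the proof of Theorem 3. ∎

## 6. Arbitrary latencies and Braess's paradox

We now prove Theorem 4. The Braess ratio is at most the price of anarchy, as one sees by considering the commodity with the largest latency in the subnetwork. So we bound the price of anarchy from above and the Braess ratio from below.

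### Upper bound

We show that the price of anarchy is at most $2^{n\min\{k,n\}}$. This is the linear programming method of [10], with commodities grouped by source.

Let $x$ be an equilibrium of cost $D$, and let $o$ be a routing of cost at most $1$. Delete the edges used by neither, and put $p_e=\ell_e(x_e)$. Call $e$ *light* if $x_e\le o_e$. A light edge is used by $o$, so $p_e\le\ell_e(o_e)\le1$.

Let $\Sigma$ be the set of sources, so $|\Sigma|\le\min\{k,n\}$. Let $x^s$ and $o^s$ be the parts of the two flows that start at $s$. Introduce variables $\pi_s(v)\ge0$ for $s\in\Sigma$ and $v\ne s$, and put $\pi_s(s)=0$. For an edge $e$ from $u$ to $v$, write $\Delta_s(e)=\pi_s(v)-\pi_s(u)$. For all $s,s'\in\Sigma$, impose
$$\begin{aligned}&\Delta_s(e)\ge0\ \text{ and }\ \Delta_s(e)\ge\Delta_{s'}(e)&&\text{if }x^s_e>0,\\ &\Delta_s(e)\le1&&\text{if }e\text{ is light.}\end{aligned}$$

The point $\pi_s(v)=\min\{\operatorname{dist}(s,v),D\}$ is feasible. Indeed, it satisfies $\Delta_s(e)\le p_e$, with equality when $x^s_e>0$. Let $(\bar s,\bar t)$ be a commodity of latency $D$, and maximize $\pi_{\bar s}(\bar t)$. The value is at least $D$.

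The objective is bounded. To see this, take any feasible point and put $\delta_e=\max\{0,\max_s\Delta_s(e)\}$. Each $x^s-o^s$ is a circulation, so
$$\sum_ex_e\delta_e=\sum_{s,e}x^s_e\Delta_s(e)=\sum_{s,e}o^s_e\Delta_s(e)\le\sum_eo_e\delta_e.$$
Since $\delta_e\le1$ on light edges,
$$\sum_{e\text{ not light}}(x_e-o_e)\,\delta_e\le\sum_{e\text{ light}}(o_e-x_e).$$
This bounds every $\delta_e$, and $\pi_{\bar s}(\bar t)\le\sum_e\delta_e$.

The feasible region lies in the nonnegative orthant, so the maximum is attained at a vertex. That vertex solves a nonsingular integer system of order at most $n|\Sigma|$. Each row, including its right-hand side, has at most four nonzero entries, all $\pm1$. Cramer's rule and Hadamard's inequality give $D\le2^{n|\Sigma|}$.

### Lower bound

For $2\le k\le8$, use the two-commodity instances of [10], whose Braess ratio is $2^{\Omega(n)}$.

For larger $k$, we let a single commodity serve $\Theta(q)$ stages of $D(q,R)$. As in the generalized Braess graphs [10, 12], we use latencies that vanish below a threshold.

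**Proposition 12.** Let $q\ge20$ be even, and let $h$ be an integer with $1\le h\le q/6$. There is a game with at most $9q$ vertices and $4h+5$ commodities in which every commodity has equilibrium latency at least $\Lambda=(3/2)^{hq/2+1}$. After one edge is deleted, every commodity has equilibrium latency at most $1$.

For $n\ge180$ and $k\ge9$, take $q=2\lfloor n/18\rfloor$ and $h=\min\{\lfloor q/6\rfloor,\lfloor(k-5)/4\rfloor\}$. Then $\Lambda=2^{\Omega(n\min\{k,n\})}$, so Proposition 12 completes the proof of Theorem 4.

*Proof.* Start from $D(q,R)$ with $R=hq/2+2\le q^2/10$. Thus $\Lambda=g^{R-1}$.

**Groups.** There are $2R$ *stages*, one unprimed and one primed for each $0\le\tau<R$. Put two stages with $\tau\le R-3$ in the same group if they agree in type (primed or unprimed), in the parity of $\tau$, and in $\lfloor2\tau/q\rfloor$. Each of the other four stages forms its own group. This gives $4h+4$ groups. We write formulas for unprimed groups. Primed groups are treated identically.

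For a stage $\tau$ in a group $I$, define
$$\theta_\tau=\sum_{\sigma\in I,\ \sigma<\tau}g^\sigma\le\frac{g^\tau}{g^2-1}=\frac45g^\tau.$$
Then $\theta_\tau+g^\tau\le\Lambda$. For $\tau\le R-3$ this follows from $9/5<g^2$. For the other stages, $\theta_\tau=0$.

**The network.** Add vertices $y,z$ and an edge $y\to z$ of length $\Lambda$. For each group $I$, add a commodity with a new source $S_I$ and a new sink $T_I$, together with:

- edges $S_I\to y$ and $z\to T_I$ of length zero;
- for each $\tau\in I$, *padding edges* $S_I\to s_\tau$ of length $\theta_\tau$ and $t_\tau\to T_I$ of length $\Lambda-\theta_\tau-g^\tau$.

Finally, add a vertex $s^*$ and a *trigger* commodity from $s^*$ to $z$. Add an edge $s^*\to y$ of length $1$, and edges $s^*\to s_0$ and $t_0\to y$ of length zero. There are now $7q+8h+11\le9q$ vertices.

**Distances.** Lemma 11 gives $\operatorname{dist}(s^*,z)=1+\Lambda$. We claim that $\operatorname{dist}(S_I,T_I)=\Lambda$. The path $S_I\,y\,z\,T_I$ has this length, and no path through $y\to z$ is shorter. Any other path has length at least
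$$\theta_\sigma+\operatorname{dist}(s_\sigma,t_\tau)+\Lambda-\theta_\tau-g^\tau$$
for some $\sigma,\tau\in I$, where the distance is taken in $D(q,R)$. This is at least $\Lambda$ in each case:

- If $\sigma>\tau$, then $\theta_\sigma\ge\theta_\tau+g^\tau$.
- If $\sigma=\tau$, the distance is $g^\tau$ by Lemma 11.
- If $\sigma<\tau$, the distance is at least $2g^\tau\ge\theta_\tau+g^\tau$ by Lemma 11.

**Two flows.** A hat denotes the path of a stage extended by its two padding edges. Form the following ordered list of pairs $(Q,N)$.

1. The trigger pair $(s^*\,y\,z,\ \ s^*\,Q_0\,y\,z)$.
2. The pairs $(\widehat Q_\tau,\widehat N_\tau)$ and $(\widehat Q'_\tau,\widehat N'_\tau)$, in increasing order of $\tau$.
3. The pair $(\widehat Q_{R-1},\ S_I\,y\,z\,T_I)$, where $I$ is the group of the last unprimed stage. Both padding edges of this stage have length zero.
4. For every group $I$ and every stage $\tau\in I$, the pair $(S_I\,y\,z\,T_I,\ \widehat N_\tau)$.

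The two paths of each pair belong to the same commodity, and the second is a shortest path. Give the $j$th pair weight $2^{-j}$. Let the demand of a commodity be the total weight of its pairs. Let $o$ send each weight along the first path of its pair, and let $x$ send it along the second.

Let $e$ be an edge of positive length other than $s^*\to y$. Consider the first pair in which exactly one path contains $e$. That path is always the second one:

- For the main edges of index $0$, the pair is in item 1.
- For the main and cross edges of index $j\ge1$, it is in item 2, at $\tau=j-1$.
- For $y\to z$, it is in item 3.
- For the padding edges of positive length, it is in item 4.

Each weight exceeds the sum of all later weights, so $x_e>o_e$. Give every such edge the latency
$$\ell_e(\xi)=p_e\,\frac{\max\{0,\xi-o_e\}}{x_e-o_e}.$$
Give $s^*\to y$ the constant latency $1$, and give all edges of length zero the latency $0$.

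**Equilibria.** Under $x$, every edge has latency $p_e$. So $x$ is an equilibrium, and every commodity has latency at least $\Lambda$.

Now delete the edge $s^*\to s_0$, which $o$ does not use. The trigger has only one path left, and its latency under $o$ is $1$. Every other commodity has latency $0$ under $o$. So $o$ is an equilibrium of the subnetwork. ∎

## 7. Rings with latencies of higher degree

Let $\Phi=\Phi_d$ be the positive root of $(\xi+1)^d=\xi^{d+1}$. This number also governs the price of anarchy for average latency [1]. It satisfies $\Phi_d\sim d/\ln d$. Since $3^d>2^{d+1}$ for $d\ge2$, we have $\Phi_d>2$ in that range.

**Proposition 13.** In the atomic model,
$$(\lfloor\Phi_d\rfloor+1)^d\le\sup_{G\text{ a ring}}\rho_d(G)\le2(\Phi_d+2)^{d+1}.$$
In particular, the value is at least $3^d$ for $d\ge2$, and it equals $((1+o(1))\,d/\ln d)^d$.

*Proof.* For the lower bound, let $h=\lfloor\Phi\rfloor+1$ and $a=1-(h-1)^{d+1}/h^d$. Then $a\ge0$, since $h-1\le\Phi$. Take a ring with edges $e_1,\dots,e_h$ of latency $\xi^d$ and one further edge of latency $a\xi^d$. Player $i$ connects the ends of $e_i$, for $1\le i\le h$.

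The direct routing has cost $1$. If all players go the long way round, each pays $(h-1)^{d+1}+ah^d=h^d$. A deviation also costs $h^d$, so this is an equilibrium.

For the upper bound, compare an equilibrium with a routing of cost at most $1$. Absorb into the latency functions all players who use the same path in both, as in [3]. The latencies remain polynomials of degree at most $d$ with nonnegative coefficients. If no player remains, the two routings coincide. Otherwise let $r$ players remain, with loads $x$ in the equilibrium and $o$ in the comparison routing.

We use a standard averaging argument, as in [1, 4, 8]. Every edge satisfies
$$o_e\ell_e(x_e+1)\le(\Phi+2)^d\,o_e\ell_e(o_e)+\frac{\Phi}{\Phi+1}\,x_e\ell_e(x_e).$$
This is trivial if $o_e=0$. If $o_e\ge1$ and $x_e\le(\Phi+1)o_e$, the first term suffices. Otherwise $o_e<x_e/(\Phi+1)$ and $\ell_e(x_e+1)\le(1+1/\Phi)^d\ell_e(x_e)=\Phi\,\ell_e(x_e)$, so the second term suffices.

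Let $Y=\sum_eo_e\ell_e(x_e+1)$. This is the sum of the deviation costs of the $r$ players. The equilibrium conditions give $\sum_ex_e\ell_e(x_e)\le Y$. Also $\sum_eo_e\ell_e(o_e)\le r$. Summing the edge inequalities gives $Y\le(\Phi+1)(\Phi+2)^dr$.

So some player has deviation cost at most $(\Phi+2)^{d+1}$. At equilibrium, both of its paths have latency at most this value. Together they cover the ring, so no player pays more than $2(\Phi+2)^{d+1}$. ∎

## 8. Open questions

We have not optimized the constants in the exponents. Theorem 3 shows that short routes do not suffice for a bounded price of anarchy in directed networks, and a directed counterpart of Corollary 2 remains open. For undirected graphs, it would be interesting to determine when $\rho_d$ is polynomial in $\lambda$.
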